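\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\bO}{\mathrm{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\KT}[1]{\mathrm{K3}^{[#1]}}

\title{On symplectic birational automorphisms\\ and the shorter Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite groups of symplectic birational automorphisms of manifolds of $\KT3$--type, with no assumption on their action on the discriminant group. They are the subgroups of $2\times Co_2$ whose invariant sublattice in the shorter Leech lattice has rank at least three and satisfies two congruence conditions. For every $n\geq4$ we characterize the groups which act stably on a manifold of $\KT n$--type. As an application we find, for every $n\geq 3$, the largest order of a finite group of symplectic birational automorphisms, stable or not.
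\end{abstract}

\section*{Introduction}

By a theorem of Mukai \cite{Muk}, the finite groups acting symplectically on K3 surfaces are the subgroups of $M_{23}$ with at least five orbits on $24$ letters, and the largest has order $960$. Kond\=o's lattice-theoretic proof \cite{Kon} has guided the search for similar statements about hyperk\"ahler manifolds.\smallskip

For the deformation type $\KT n$, Mongardi \cite{Mon} and Huybrechts \cite{Huy} related finite groups of symplectic automorphisms to the isometry group $Co_0$ of the Leech lattice $\Lambda$, building on \cite{GHV}. H\"ohn and Mason settled the case $n=2$ \cite{HM2}, and Fu, Wang and Zheng recently completed the description of the groups which act regularly for some $n$ \cite{FWZ}. Birational automorphisms bring a further difficulty: they need not be \emph{stable}, that is, they can act nontrivially on the discriminant group of $H^2(X,\Z)$. For the type OG10, Marquand and Muller handle this by a computer-aided extension procedure \cite{MM}. In the series $\KT n$ the difficulty first appears for $n=3$. There Billi, Muller and Wawak determined the stable finite groups by computer \cite[Theorem 2.4]{BMW}. They also showed that nonstable groups exist, and left their classification open.\smallskip

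We remove the stability assumption. Let $\Bir^s(X)$ be the group of symplectic birational automorphisms of $X$. Let $\Sh$ be the \emph{shorter Leech lattice}, the positive definite unimodular lattice of rank $23$ and minimum $3$. Its isometry group is $2\times Co_2$.

\begin{introthm}[Theorem \ref{main}]\label{A}
A finite group embeds in $\Bir^s(X)$ for some manifold $X$ of $\KT3$--type if and only if it is isomorphic to a subgroup $G\leq 2\times Co_2$ whose invariant sublattice $\Sh^G$
\begin{enumerate}
\item has rank at least $3$,
\item contains a vector whose square is prime to $3$, and
\item contains a vector whose square is congruent to $3$, $6$ or $7$ modulo $8$.
\end{enumerate}
\end{introthm}

For instance, every intransitive subgroup of $M_{22}.2\leq S_{22}$ occurs. The groups $\mathrm{P\Sigma L}_3(4)$, $2^4{:}S_6$ and $2\times\mathrm{AGL}_3(2)$ occur in this way, although they have no stable action.

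The proof uses neither the database of \cite{BMW} nor the tables of \cite{HM}. We replace $H^2(X,\Z)$ by its odd unimodular overlattice, and we adjoin a vector on which the group acts through its discriminant character. This produces an action on the even unimodular lattice of signature $(25,1)$, in which the new vector gives a minimal vector of $\Lambda$ preserved up to sign. The passage from odd to even Lorentzian lattices comes from Conway--Sloane \cite[Chapter 28]{CS} and Borcherds \cite{Bor}. Invariant Conway chambers were used in \cite{GHV,MM}, and the idea of prescribing a wall of the chamber is due to Zheng \cite{Zhe}.\smallskip

In higher dimension the stable case has a uniform answer.

\begin{introthm}[Theorem \ref{stable}]\label{B}
Let $n\geq4$. A finite group embeds as a stable subgroup of $\Bir^s(X)$ for some $X$ of $\KT n$--type if and only if it is isomorphic to a subgroup $G\leq Co_0$ such that $\rk\Lambda^G\geq4$ and, for every prime $p$, the lattice $\Lambda^G\otimes\Z_p$ contains a primitive vector of square $2-2n$.
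\end{introthm}

Combining this with the computer-aided classification of fixed sublattices of $\Lambda$ in \cite{HM}, we obtain the analogue of Mukai's bound $960$ for each $n\geq 3$.

\begin{introthm}[Theorem \ref{orders}]\label{C}
For $n\geq3$, the largest order of a finite subgroup of $\Bir^s(X)$, stable or not, with $X$ of $\KT n$--type, is the number $g(n)$ of Table \ref{tab:g}.
\end{introthm}

\begin{table}[ht]
\caption{Maximal orders for the deformation type $\KT n$}\label{tab:g}\medskip
\centering
\begin{tabular}{|l|r|}
\hline
$n$ & $g(n)$\\ \hline
$3,\ 5$ & $491520$\\
other $n\equiv3,5,7 \pmod 8$ & $245760$\\
$n\equiv1\pmod 8$ & $30720$\\ \hline
$4,\ 10$ & $58320$\\
$8$ & $40320$\\
other even $n$ with $3\nmid n$ and $27\nmid n-1$ & $29160$\\
remaining even $n$ & $20160$\\ \hline
\end{tabular}
\end{table}

Theorem \ref{A} is a statement about abstract groups. We also describe the coinvariant sublattices which can occur, but we do not tabulate the conjugacy classes of actions or the maximal groups. For $n\geq4$ we do not classify the nonstable groups.\smallskip

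The paper is organized as follows. Section \ref{sec:prelim} contains the background on lattices and on the Torelli theorem. In Section \ref{sec:three} we prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections \ref{sec:stable} and \ref{sec:large}.

\section{Preliminaries and notations}\label{sec:prelim}

Here we fix conventions and state the known results on which the proofs rest.

\subsection{Lattice theory}

Lattices are integral and nondegenerate, and a \emph{root} is a vector of square $2$. For a lattice $N$ we write $D_N=N^\vee/N$ for the discriminant group, $N_\ev$ for the sublattice of vectors of even square, $N(a)$ for $N$ with the form multiplied by $a$, and $N_p=N\otimes\Z_p$. For $G\leq\bO(N)$, the invariant and coinvariant sublattices are $N^G$ and $N_G=(N^G)^\perp$. We denote by $U$ the even hyperbolic plane and by $[a_1,\dots,a_r]$ a diagonal lattice. A vector $w\in N$ is \emph{characteristic} if $(w,x)\equiv x^2 \pmod 2$ for all $x\in N$.

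We use the following standard facts, see \cite[Chapter 15]{CS} and \cite[\S\S92--93]{OM}.
\begin{itemize}
\item An indefinite unimodular lattice is determined by its signature and parity.
\item A characteristic vector of a unimodular lattice of signature $(a,b)$ has square $\equiv a-b\pmod 8$.
\item Unimodular lattices of the same rank and parity, of signatures $(a,b)$ and $(a',b')$ with $b\equiv b'\pmod 4$, are isometric over every $\Z_p$.
\item A unimodular $\Z_p$-lattice of odd rank is determined by its quadratic space over $\Q_p$.
\end{itemize}
The next lemma is the classical local-global principle for representations by a genus.

\begin{lem}\label{locglob}
Let $N$ be an indefinite unimodular lattice, and let $C$ be a lattice such that $C\otimes\R$ embeds isometrically in $N\otimes\R$. Given isometric embeddings $\iota_p\colon C_p\to N_p$ for all primes $p$, there is an isometric embedding $C\to N$ which agrees with each $\iota_p$ up to an element of $\bO(N_p)$.
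\end{lem}
\begin{proof}
The Hasse--Minkowski theorem gives an embedding $\iota\colon C\otimes\Q\to N\otimes\Q$, and Witt's theorem gives $\varphi_p\in\bO(N\otimes\Q_p)$ with $\varphi_p\iota_p=\iota$. For almost all odd $p$ the lattice $C_p$ is unimodular and $\iota(C_p)\subseteq N_p$, and then we can take $\varphi_p\in\bO(N_p)$. The lattice with localizations $\varphi_p(N_p)$ contains $\iota(C)$. It lies in the genus of $N$, so it is isometric to $N$.
\end{proof}

Primitivity is a local property. So is the property that a group of isometries of $C$, extended by the identity on $C^\perp$, preserves $N$. Both therefore pass from the $\iota_p$ to the global embedding.

\subsection{The Leech lattice and the shorter Leech lattice}\label{sec:leech}

We refer to \cite[Chapters 6 and 10--12]{CS}. Let $\Omega$ be the set of $24$ coordinates of the Golay code. Give $\Z^\Omega$ the form $\frac18\sum x_iy_i$, with standard basis $(e_i)$, and put $e_Z=\sum_{i\in Z}e_i$. The Leech lattice $\Lambda$ consists of the vectors $x$ whose coordinates all have the same parity $m$, such that $\sum x_i\equiv4m\pmod 8$ and each residue modulo $4$ is taken on a codeword.

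A nonzero class in $\Lambda/2\Lambda$ whose elements have square divisible by $4$ is of one of two kinds. Either it contains a unique pair $\pm u$ of square $4$, or it is $Co_0$-equivalent to the class of the vectors $8e_i$. The stabilizer of the latter class is the group $2^{12}{:}M_{24}$ generated by $M_{24}$ and the sign changes on codewords. A nontrivial element of $Co_0$ fixes a sublattice of rank at most $16$ \cite{HL}.

All vectors $u\in\Lambda$ of square $4$ are equivalent. The shorter Leech lattice $\Sh$ is the orthogonal projection to $u^\perp\otimes\Q$ of $\{x\in\Lambda\mid (x,u)\in2\Z\}$. We have $\Sh_\ev=\Lambda\cap u^\perp$, and restriction identifies the stabilizer of $\{\pm u\}$ in $Co_0$ with $\bO(\Sh)=2\times Co_2$. The group $Co_2$ has order $2^{18}\cdot3^6\cdot5^3\cdot7\cdot11\cdot23$ and contains $M_{23}$.

Each $4$-subset of $\Omega$ is a part of a unique \emph{sextet}, a partition into six \emph{tetrads} any two of which form an octad. The complement of an octad $O$ is an affine space of dimension $4$ over $\mathbb{F}_2$, on which the stabilizer of $O$ in $M_{24}$ acts faithfully as the full affine group. In this affine space:
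\begin{itemize}
\item the translations are the elements fixing $O$ pointwise;
\item the hyperplanes are the octads disjoint from $O$;
\item the planes are the $4$-subsets in whose sextet $O$ is a union of two tetrads.
\end{itemize}

Let $\Pi$ be an even unimodular lattice of signature $(25,1)$. By a theorem of Conway \cite[Chapter 27]{CS}, each Weyl chamber of $\Pi$ has a unique vector $\rho\in\Pi$ with $(\rho,r)=-1$ for all of its simple roots $r$. This vector is primitive and isotropic, and $\rho^\perp/\Z\rho\simeq\Lambda$. The following argument appears in \cite{GHV} for $s=0$ and in \cite{Zhe} for $s=1$.

\begin{lem}\label{chamber}
Let $P\subseteq\Pi$ be a primitive positive definite sublattice whose roots are $\pm r_1,\dots,\pm r_s$, where $s\geq0$ and the $r_i$ are pairwise orthogonal. Suppose that $G\leq\bO(\Pi)$ acts trivially on $P^\perp$ and permutes $r_1,\dots,r_s$. Then $G$ fixes a primitive isotropic vector $\rho$ such that $\rho^\perp/\Z\rho\simeq\Lambda$ and $(\rho,r_i)=-1$ for all $i$.
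\end{lem}
\begin{proof}
A general $x\in P^\perp\otimes\R$ with $x^2<0$ is orthogonal to no root outside $P$. For small $\varepsilon>0$, the $G$-invariant point $x-\varepsilon\sum r_i$ lies in the interior of a chamber having the $r_i$ among its simple roots. Hence $G$ preserves this chamber and fixes its vector $\rho$.
\end{proof}

\subsection{Symplectic birational automorphisms of manifolds of $\KT n$--type}

Fix $n\geq3$. \emph{We reverse the sign of the Beauville--Bogomolov--Fujiki form}, so that coinvariant sublattices become positive definite. Let $M$ be the even unimodular lattice of signature $(20,4)$, let $v\in M$ be primitive with $v^2=2-2n$, and put $L=v^\perp$. The vector $v$ is unique up to $\bO(M)$. For $X$ of $\KT n$--type, Markman's embedding of $H^2(X,\Z)$ in the Mukai lattice \cite[\S9]{Mar} provides markings $H^2(X,\Z)\simeq L$, and we only use these.

A nonzero vector of $L$ is \emph{exceptional} if it is proportional to a root of $L$, or to the projection of an isotropic vector $w\in M$ with $(w,v)\in\{1,2\}$. The exceptional vectors of type $(1,1)$ span exactly the lines of the stably prime exceptional classes, see \cite{Mar2} and \cite[Theorem 12.3]{BM}. In particular, each of them has a nonzero effective multiple.

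\begin{defin}
A finite subgroup $G\leq\bO(L)$ is \emph{symplectic} if it acts on $D_L$ through a character $\chi\colon G\to\{\pm1\}$, and $L_G$ is positive definite and contains no exceptional vector. It is \emph{stable} if $\chi$ is trivial.
\end{defin}

Such a group extends to $M$ by $gv=\chi(g)v$. The group $\Bir(X)$ acts faithfully on $H^2(X,\Z)$ (see \cite[\S1.2]{BMW}), and the following consequence of the Torelli theorem is well known.

\begin{prop}\label{torelli}
A finite subgroup $G\leq\bO(L)$ is induced by a subgroup of $\Bir^s(X)$, for some marked manifold $X$ of $\KT n$--type, if and only if it is symplectic. In this case $X$ can be chosen projective.
\end{prop}
\begin{proof}
The monodromy group consists of the orientation-preserving isometries which act on $D_L$ by $\pm1$ \cite[\S9]{Mar}. A finite subgroup of $\Bir^s(X)$ acts by monodromy operators. It fixes the symplectic form and the sum of the translates of a K\"ahler class. This sum lies in the positive cone and is orthogonal to no nonzero effective divisor. Hence the group is symplectic.

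Conversely, let $G$ be symplectic. Choose $h\in L^G$ with $h^2<0$, and a marked manifold $X$ whose period is very general in $(L^G\cap h^\perp)\otimes\mathbb{C}$. Then $X$ is projective, $G$ consists of Hodge monodromy operators, and the algebraic classes orthogonal to $h$ form $L_G$. So $h$ or $-h$ lies in an exceptional chamber, which $G$ preserves. After changing the marking by reflections in prime exceptional divisors, this is the fundamental exceptional chamber. By \cite[Theorem 1.6]{Mar}, every Hodge monodromy operator preserving it is induced by a birational automorphism.
\end{proof}

The next statement is the Leech embedding lemma of \cite{GHV,MM,Zhe}, together with its local consequence.

\begin{lem}\label{leech}
Let $G\leq\bO(L)$ be stable and symplectic. There is an embedding $G\leq Co_0$ with $L_G\simeq\Lambda_G$ equivariantly. The lattice $K=\Lambda^G$ has rank at least $4$, and $K_p\simeq(M^G)_p$ for all $p$. In particular, $K_p$ contains a primitive vector of square $2-2n$.
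\end{lem}
\begin{proof}
Let $r$ be a root of $U$. The sublattice $P=L_G\oplus\Z r$ of $M\oplus U$ is primitive, and its only roots are $\pm r$. Since $(M\oplus U)_p\simeq\Pi_p$, Lemma \ref{locglob} transfers $P$ and the action of $G$ to $\Pi$. Let $\rho$ be given by Lemma \ref{chamber}. Then $\rho$ and $r$ span a $G$-invariant copy of $U$, whose complement is $\Lambda$ and has coinvariant sublattice $L_G$. We have $\rk L_G\leq20$. Finally, the even lattices $K$ and $M^G$ have the same rank, determinant and discriminant quadratic form, so they are isometric over every $\Z_p$ \cite[Corollary 1.9.3]{Nik}.
\end{proof}

\section{Symplectic groups for hyperk\"ahler manifolds of $\KT3$--type}\label{sec:three}

In this section $n=3$. We first restate the problem for an odd unimodular lattice, and then compare that lattice with $\Sh$ in both directions.

The lattice $L$ is the sum of $[4]$ and an even unimodular lattice. Thus $I=L+2L^\vee$ is odd unimodular of signature $(20,3)$, with $I_\ev=L$ and $\bO(I)=\bO(L)$. The group $D_L\cong\Z/4\Z$ is generated by $w/2$, for any characteristic vector $w\in I$. Hence $\chi$ is defined on all of $\bO(I)$, and
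\begin{equation}\label{chi}
\chi(g)=1\iff \tfrac12(gw-w)\text{ has even square}.
\end{equation}
The primitive exceptional vectors are the roots and the vectors of square $4$ and even divisibility \cite[\S1.3]{BMW}. The latter are the doubles of the vectors of square $1$ in $I$. Therefore \emph{a finite group $G\leq\bO(I)$ is symplectic if and only if $I_G$ is positive definite and has no vector of square $1$ or $2$.}

\begin{defin}
A subgroup $G\leq\bO(\Sh)$ is \emph{admissible} if $\Sh^G$ satisfies the three conditions of Theorem \ref{A}.
\end{defin}

\subsection{Admissible groups are symplectic}

\begin{lem}\label{seven}
Let $G\leq\bO(\Sh)$ be such that $F=\Sh^G$ has rank at least $3$, and let $p\geq7$ be prime. Then $F$ contains a vector whose square is prime to $p$.
\end{lem}
\begin{proof}
Suppose not, so that all products in $F$ are divisible by $p$. Since $|G|$ annihilates $D_F$, we have $p\in\{7,11,23\}$, and a Sylow $p$-subgroup $P\leq G$ has order $p$. A generator of $P$ is conjugate to an element of $M_{23}$ of cycle type $1^lp^l$, where $l=24/(p+1)$. So $E=\Sh^P$ has rank $2l-1$, and $D_E\cong D_{\Lambda^P}\cong(\Z/p\Z)^l$. The first isomorphism is equivariant for the normalizer $N$ of $P$ in $G$.

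For $x\in F$ and $y\in E$ we have $[G:P](x,y)=(x,\sum_{g\in G/P}gy)\equiv0\pmod p$. Hence $\frac1pF/F$ injects in $D_E$. This forces $p=7$ and $l=\rk F=3$, and $N$ acts trivially on $D_{\Lambda^P}$. The restriction to $\Lambda^P$ of an element of $N$ therefore extends by the identity on $\Lambda_P$, which has rank $18$. It follows that this restriction is trivial, so $N$ fixes $E$.

For $y\in E$ put $\tilde y=\sum_{g\in G/N}gy\in F$. The function $gN\mapsto(gy,y)$ is constant on $P$-orbits, and $P$ has exactly one fixed point on $G/N$. Thus $\tilde y^2=[G:N](\tilde y,y)\equiv y^2\pmod 7$. All products in $E$ are then divisible by $7$. This is impossible, since $E$ has rank $5$ and determinant $7^3$.
\end{proof}

\begin{prop}\label{suff}
Every admissible group $G$ embeds as a symplectic subgroup of $\bO(I)$, with $I_G\simeq\Sh_G$ equivariantly.
\end{prop}
\begin{proof}
Put $F=\Sh^G$. We claim that $(F\oplus[1])_p$ contains a vector $f_p$ of square $-1$, for every $p$. For $p=5$ this holds because $-1$ is a square. For the other odd primes, condition 2 and Lemma \ref{seven} provide a unimodular sublattice of rank $2$, which represents every unit. For $p=2$, condition 3 gives $x\in F$ and $b\in\{0,1,2\}$ with $x^2+b^2\equiv-1\pmod 8$, and we rescale $(x,b)$ by a unit.

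Since $(\Sh\oplus[1])_p\simeq(I\oplus[-1])_p$, the complement of $f_p$ in $(\Sh\oplus[1])_p$ has the same quadratic space as $I_p$. It is unimodular of odd rank, hence isometric to $I_p$. It is preserved by $G$ and contains $(\Sh_G)_p$ primitively. As $\rk\Sh_G\leq20$, Lemma \ref{locglob} gives an action of $G$ on $I$ with $I_G\simeq\Sh_G$. This lattice has no vector of square $1$ or $2$.
\end{proof}

\subsection{From symplectic groups to the shorter Leech lattice}

For a symplectic group $G\leq\bO(I)$ we write $C=I_G$ and $T=I^G$, and we consider the condition
\begin{equation}\tag{$*$}
T\text{ contains a vector of square }\equiv1,2\text{ or }5\pmod 8.
\end{equation}

\begin{prop}\label{nec}
Let $G\leq\bO(I)$ be symplectic. If $G$ is nonstable or satisfies $(*)$, then it embeds as an admissible subgroup of $\bO(\Sh)$. Moreover $C$ embeds equivariantly in $\Sh_G$ with finite cyclic quotient, and this quotient is trivial if $(*)$ holds.
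\end{prop}
\begin{proof}
\emph{Step 1: an odd Lorentzian lattice.} Let $J$ be the unimodular lattice of signature $(24,1)$. For all $p$ we have
\begin{equation}\label{J}
J_p\simeq(I\oplus[-1,-1])_p,
\end{equation}
which gives primitive embeddings $C_p\subseteq J_p$. If $(*)$ fails, put $C^+=C$. If $(*)$ holds, put $C^+=C\oplus\Z e'$ with $e'^2=1$, and extend the local embeddings as follows. For odd $p$, send $e'$ to a vector of square $1$ in $[-1,-1]_p$. For $p=2$, send it to a vector of square $1$ in $(T\oplus[-1])_2$, using only the first summand $[-1]$. Such a vector exists by $(*)$.

Lemma \ref{locglob} gives a primitive embedding $C^+\subseteq J$. The group $G$ acts on $J$, trivially on $C^\perp$, and the isometries \eqref{J} can be taken equivariant. The complement of $C^+$ in $J$ is odd, since over $\Z_2$ it contains the second summand $[-1]$.

\emph{Step 2: an even Lorentzian lattice.} Form $J\oplus\Z e$ with $e^2=1$, and let $G$ act on $e$ by $ge=\chi(g)e$. Let $w\in J$ be characteristic. Then $w+e$ is characteristic and its square is divisible by $8$. Hence
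\[\Pi=(J\oplus\Z e)_\ev+\Z\,\tfrac12(w+e)\]
is even unimodular of signature $(25,1)$. By \eqref{J} for $p=2$, the equivalence \eqref{chi} also holds in $J$. It shows that
\[\tfrac12\bigl(g(w+e)-(w+e)\bigr)=\tfrac12(gw-w)+\tfrac12(\chi(g)-1)e\]
has even square for every $g\in G$. So $G$ preserves $\Pi$.

Let $P=\Pi\cap((C^+\oplus\Z e)\otimes\Q)$. An element of $\Pi$ outside $J\oplus\Z e$ is half of a characteristic vector of $J\oplus\Z e$, so it is orthogonal to no vector of odd square in $J$. By Step 1 it cannot lie in $P$. Thus $P=(C^+\oplus\Z e)_\ev$, and $G$ acts trivially on $P^\perp$.

\emph{Step 3: an invariant isotropic vector.} Recall that $C$ has no vector of square $1$ or $2$. If $(*)$ fails, then $P$ has no roots. If $(*)$ holds, its roots are $\pm r_1,\pm r_2$, where $r_1=e'+e$ and $r_2=e'-e$ are orthogonal and are permuted by $G$. Let $\rho$ be given by Lemma \ref{chamber}. We have $(\rho,e)=0$. In the first case this is because some element of $G$ fixes $\rho$ and negates $e$. In the second case it follows from $(\rho,r_1)=(\rho,r_2)=-1$, which also gives $(\rho,e')=-1$.

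The vector $2e$ defines a vector $u$ of square $4$ in $\Lambda=(\Pi\cap\rho^\perp)/\Z\rho$, and $G$ preserves $\{\pm u\}$. The vectors of $\Pi$ having even product with $2e$ form $(J\oplus\Z e)_\ev$, which projects onto $J$. Hence $\rho\in J$, and the shorter Leech lattice attached to $u$ is
\[\Sh=(J\cap\rho^\perp)/\Z\rho.\]
Since $\rho$ is invariant, it is orthogonal to $C$, and $C$ embeds in $\Sh$. In particular $G$ acts faithfully on $\Sh$. The lattice $\Sh_G$ is the image of $J\cap(C\otimes\Q\oplus\Q\rho)$. So $\Sh_G/C$ embeds in $\Q\rho/\Z\rho$ and is finite cyclic. If $(*)$ holds, then $\rho$ and $e'$ span a unimodular sublattice of $J^G$. Its complement in $J$ maps isomorphically onto $\Sh$, and therefore $\Sh_G=C$.

\emph{Step 4: admissibility.} We have $\rk\Sh^G=23-\rk C\geq3$. By \eqref{J}, the lattice $(J^G)_p$ contains $[-1,-1]_p$. Choose a primitive vector $(a,b)$ of this binary lattice which is orthogonal to $\rho$. Its image in $(\Sh^G)_p$ has square $-a^2-b^2$. This is a unit for $p=3$, and it is congruent to $3$, $6$ or $7$ modulo $8$ for $p=2$. Approximating by vectors of $\Sh^G$, we obtain conditions 2 and 3.
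\end{proof}

Condition $(*)$ is also necessary for the two coinvariant sublattices to agree.

\begin{lem}\label{star}
Let $G\leq\bO(I)$ be symplectic. If $C$ embeds primitively in $\Sh$, then $(*)$ holds.
\end{lem}
\begin{proof}
Let $F$ be the complement of $C$ in $\Sh$, and let $k=\rk F=\rk T$. The lattices $T$ and $F$ have the same discriminant bilinear form. So $T\oplus F(-1)$ has a unimodular overlattice in which $T$ is primitive. It has signature $(k-3,k+3)$, so it is odd, and over $\Z_2$ it is isometric to $Q_k=(U^{\oplus(k-1)}\oplus[1,1])_2$.

We show by induction on $k\geq1$ that every primitive submodule $N\subseteq Q_k$ of rank $k$, possibly degenerate, contains a vector of square $\equiv1,2$ or $5\pmod 8$. This is clear for $k=1$. Let $k\geq2$, let $a_i,b_i$ be the standard bases of the hyperbolic planes, and let $z=(1,1)\in[1,1]$. The vectors $a_i$, $b_i$ and $a_1-b_1+z$ lie in one $\bO(Q_k)$-orbit, the last being the image of $a_1$ under an Eichler transvection. Modulo $2$ they span a space of dimension $2k-1>k$. Hence one of them, say $f$, is not in $N+2Q_k$. Then $N\cap f^\perp$ has rank at least $k-1$, and it maps isometrically onto a primitive submodule of $f^\perp/\Z_2f\simeq Q_{k-1}$. We apply the induction hypothesis to a direct summand of rank $k-1$ of this submodule.
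\end{proof}

To treat the remaining groups we use short representatives modulo $2\Lambda$, a method going back to Conway and Curtis \cite{Cur}.

\begin{prop}\label{rest}
Let $G\leq\bO(I)$ be stable and symplectic, and suppose that $(*)$ fails. Then there is an embedding $G\leq M_{24}$ with $L_G\simeq\Lambda_G$, such that $G$ has at least four orbits on $\Omega$, all of even length and not all of length $6$.
\end{prop}
\begin{proof}
The lattice $C$ is odd. Otherwise a characteristic vector of $I$ has even products with $C$, and adding an element of $2I$ moves it into $T$. Its square is $\equiv17\pmod 8$, which gives $(*)$.

By Lemma \ref{leech} we identify $C_\ev=L_G$ with $\Lambda_G$, and we put $K=\Lambda^G$. Choose $x\in C$ of odd square. Since $x\in\Lambda_G^\vee$ and $2x\in\Lambda_G$, there is $y\in K$ with $x+y/2\in\Lambda$. It satisfies
\[y^2\equiv4\pmod 8,\qquad (y,K)\subseteq2\Z,\qquad y\equiv2x\pmod{2\Lambda}.\]
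The class of $y$ in $\Lambda/2\Lambda$ is nonzero and $G$-invariant.

Suppose that this class contains a vector $u$ of square $4$. Then $G$ preserves $\{\pm u\}$ and $x+u/2\in\Lambda$. If some element of $G$ negates $u$, then $u\in\Lambda_G$ and $x+u/2\in\Lambda_G$. So $u/2$ is a vector of square $1$ in $C$, which is impossible. If $G$ fixes $u$, then $(x+u/2,u)=2$, so $x\in\Sh$ and $C\subseteq\Sh_G$. Both lattices are odd with even sublattice $\Lambda_G$, hence they are equal. This contradicts Lemma \ref{star}.

We may therefore assume that $y=8e_i+2\lambda$ with $\lambda\in\Lambda$, and that $G\leq2^{12}{:}M_{24}$. From $y^2=8+4\lambda_i+4\lambda^2$ we see that the coordinates of $\lambda$ are odd. After a sign change on a codeword, all coordinates of $y$ are $\equiv2\pmod 8$. A signed permutation fixing such a vector involves no signs, so $G\leq M_{24}$.

The number of orbits is $\rk K\geq4$. If $Z$ were an orbit of odd length, then $e_\Omega-4e_Z\in K$ would have odd product with $8e_i$, and hence with $y$. If all orbits had length $6$, all squares in $K\otimes\Z_3$ would be divisible by $3$, whereas $-4$ is one of them by Lemma \ref{leech}.
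\end{proof}

\subsection{Subgroups of the Mathieu group}

We now show that the groups of Proposition \ref{rest} are abstractly isomorphic to admissible ones.

\begin{ex}\label{examples}
Each group $G$ below preserves $\{\pm u\}$ and satisfies $\rk\Sh^G\geq3$. In each case $x,y\in\Lambda$ satisfy $x^2=4$, $(x,u)=2$ and $(y,u)=0$, and $G$ fixes $x-u/2$ and $y$. The first of these vectors has square $3$, and the second has square $4$ or $8$. So $G$ and all its subgroups are admissible.
\begin{enumerate}
\item[(a)] $G\leq M_{24}$ preserves $\{i,j\}$ and is intransitive on the other $22$ points. Take $u=4e_i-4e_j$, $x=e_\Omega-4e_j$ and $y=4e_i+4e_j$.
\item[(b)] $G\leq M_{24}$ has at least four orbits, and preserves a $4$-subset $A$ and the union of two other tetrads $A',A''$ of its sextet. Take $u=2e_{A'}-2e_{A''}$, $x=2e_{A\cup A'}$ and $y=4e_A$.
\item[(c)] $G\leq M_{24}$ preserves each of two disjoint octads $O,O'$ and fixes a point $i\in O$. Take $u=2e_{O'}$, $x=e_\Omega-4e_i$ and $y=2e_O$.
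\item[(d)] Let $A=\{1,2,3,4\}$. Let $\Sigma\leq M_{24}$ be the subgroup which fixes $1$ and $2$ and preserves $\{3,4\}$. Let $G_{\max}=2^8{:}\Sigma$ be generated by $\Sigma$ and the sign changes on codewords disjoint from $A$. Take $u=4e_3-4e_4$, $x=4e_1+4e_3$ and $y=4e_1+4e_2$.
\end{enumerate}
The group $\Sigma=2^4{:}S_5$ is the stabilizer of a point of the projective plane in $\mathrm{P\Sigma L}_3(4)$, so $|G_{\max}|=491520$. The complement $S_5$ acts naturally on the five other tetrads $B_1,\dots,B_5$ of the sextet of $A$. The sign changes on $B_i\cup B_5$ for $1\leq i\leq4$, together with $S_4\leq S_5$, generate a subgroup $C_2\wr S_4$ of $G_{\max}$.
\end{ex}

\begin{lem}\label{mathieu}
Let $G\leq M_{24}$ have at least four orbits, all of even length and not all of length $6$. Then $G$ is isomorphic to an admissible group.
\end{lem}
\begin{proof}
We may assume that $G$ is not as in Example \ref{examples}(a) or (b). Then no orbit has length $2$, and some orbit $A$ has length $4$. The group $G$ permutes the five other tetrads of the sextet of $A$ and preserves no pair of them. It is not transitive on them, since otherwise the orbits outside $A$ would have lengths divisible by $10$, leaving at most three orbits in all. So $G$ preserves one tetrad $B$, which is an orbit, and it is transitive on the remaining four.

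Put $O=A\cup B$. The four remaining tetrads are parallel planes of the affine space $V=\Omega\setminus O$. There are at least two orbits in $V$, so one of them, say $Z$, has length $4$ or $8$. We claim that $G$ preserves a hyperplane of $V$, or else the quadric $\{x_3=x_1x_2\}$ for suitable affine coordinates $x_1,\dots,x_4$.

If $|Z|=4$, then $Z$ is not a plane, because (b) would apply to $Z$ and $O$. So $Z$ spans a hyperplane. If $|Z|=8$, then $Z$ meets each of the four planes in a pair of points. Each pair has one of three possible directions. As $G$ permutes the pairs transitively, the directions which occur do so equally often, hence two or four times. It follows that the points of $Z$ sum to zero. The indicator function of $Z$ is then orthogonal to all affine functions, so it has degree at most $2$. A function of degree at most $2$ and weight $8$ is affinely equivalent to $x_3$ or $x_1x_2+x_3$. This proves the claim.

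Suppose that $G$ preserves a hyperplane $O'$. Let $\Theta\leq M_{24}$ be the subgroup preserving both $O$ and $O'$, and let $N$ be the kernel of its action on $O'$. Then $N$ consists of the translations of $\Omega\setminus O'$ which preserve $O$, and it acts simply transitively on $O$. So $\Theta/N$ is isomorphic to the stabilizer in $\Theta$ of a point of $O$, which is admissible by (c). Since (b) does not apply, $A$ is not a plane of $\Omega\setminus O'$, and no nontrivial translation preserves it. Hence $G$ embeds in $\Theta/N$.

Suppose that $G$ preserves the quadric. The quadric spans $V$, so $G$ acts faithfully on its eight points. Exactly one nontrivial translation preserves the quadric, and $G$ permutes its four orbits there. Thus $G$ embeds in $C_2\wr S_4\leq G_{\max}$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
A finite group embeds in $\Bir^s(X)$ for some manifold $X$ of $\KT3$--type if and only if it is isomorphic to an admissible subgroup of $\bO(\Sh)$. For an admissible group $G$, one can choose $X$ projective and such that $H^2(X,\Z)_G$ is equivariantly isometric to $(\Sh_G)_\ev$, up to the sign of the form.
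\end{thm}
\begin{proof}
By Proposition \ref{torelli} we have to determine the symplectic subgroups of $\bO(I)$ up to isomorphism. Admissible groups occur by Proposition \ref{suff}, with the stated coinvariant sublattice. Conversely, a symplectic group which is nonstable or satisfies $(*)$ is isomorphic to an admissible group by Proposition \ref{nec}. The other symplectic groups are covered by Proposition \ref{rest} and Lemma \ref{mathieu}.
\end{proof}

\begin{cor}\label{new}
The group $G_{\max}$ and all intransitive subgroups of $M_{22}.2\leq S_{22}$ act faithfully by symplectic birational automorphisms on projective manifolds of $\KT3$--type. Among them, $G_{\max}$, $\mathrm{P\Sigma L}_3(4)$, $2^4{:}S_6$ and $2\times\mathrm{AGL}_3(2)$ have no faithful stable symplectic action on a manifold of this type.
\end{cor}
\begin{proof}
The first assertion follows from Example \ref{examples}(a) and (d). The last three groups are subgroups of $M_{22}.2$ with orbit lengths $1+21$, $6+16$ and $8+14$. None of the four orders $491520$, $40320$, $11520$ and $2688$ divides the order of a group in \cite[Appendix A]{BMW}.
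\end{proof}

\section{Stable symplectic groups in higher dimension}\label{sec:stable}

For $n\geq4$, exceptional vectors are too short to lie in the coinvariant sublattice of a stable group coming from $Co_0$. Only local conditions remain.

\begin{thm}\label{stable}
Let $n\geq4$. A finite group embeds as a stable subgroup of $\Bir^s(X)$ for some $X$ of $\KT n$--type if and only if it is isomorphic to a subgroup $G\leq Co_0$ such that $K=\Lambda^G$ has rank at least $4$ and each $K_p$ contains a primitive vector $v_p$ of square $2-2n$. Given such $G$ and $v_p$, the action can be chosen so that $L_G\simeq\Lambda_G$ and $((M^G)_p,v)\simeq(K_p,v_p)$ for all $p$.
\end{thm}
\begin{proof}
The conditions are necessary by Proposition \ref{torelli} and Lemma \ref{leech}. Conversely, the vectors $v_p$ define embeddings of $\Lambda_G\oplus[2-2n]$ in $\Lambda_p\simeq M_p$. Lemma \ref{locglob} gives an embedding in $M$ under which both summands are primitive, and we may assume that the second one is $\Z v$. Then $G$ acts on $M$ fixing $v$, with $L_G=M_G\simeq\Lambda_G$ and with the stated localizations.

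The lattice $L_G$ has no roots. Let $w\in M$ be isotropic with $(w,v)\in\{1,2\}$. Its projection $w'$ to $L\otimes\Q$ satisfies
\[0<w'^2=\frac{(w,v)^2}{2n-2}\leq\frac23 .\]
Suppose that $w'\in L_G\otimes\Q$. Then $gw'\neq w'$ for some $g\in G$. The vector $gw'-w'=gw-w$ lies in $L_G$ and has square at most $8/3$, although $\Lambda$ has minimum $4$. So $G$ is symplectic, and Proposition \ref{torelli} applies.
\end{proof}

\section{Very symmetric manifolds of $\KT n$--type}\label{sec:large}

We now determine the largest finite groups for each $n$. We need the following information from \cite[Table 1]{HM}. Up to $Co_0$, there are five fixed sublattices $K=\Lambda^H$ of rank at least $4$ whose pointwise stabilizer $H$ has order greater than $10080$. They all have rank $4$, and they are listed in Table \ref{tab:HM}. For the entries $99$, $101$ and $102$, the map $\bO(\Lambda_H)\to\bO(D_{\Lambda_H})$ is surjective.

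\begin{table}[ht]
\caption{The five largest pointwise stabilizers}\label{tab:HM}\medskip
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Id & $99$ & $100$ & $101$ & $102$ & $103$\\ \hline
$|H|$ & $245760$ & $30720$ & $29160$ & $20160$ & $12288$\\ \hline
$K$ & $\mathbf{D}_4(2)$ & $\mathbf{A}_4(2)$ & $\mathbf{A}_2\otimes\mathbf{A}_2$ & $\Lambda^{M_{21}}$ & $(\mathbf{A}_3\oplus\mathbf{A}_1)(2)$\\ \hline
exponent of $D_K$ & $4$ & $10$ & $9$ & $42$ & $8$\\ \hline
\end{tabular}
\end{table}

We say that $K$ is \emph{$n$-good} if each $K_p$ contains a primitive vector $v_p$ of square $2-2n$. We say that it is \emph{$n$-reflective} if these vectors can be chosen with $(v_p,K_p)\subseteq(n-1)\Z_p$. The latter condition means that the reflection in $v_p$ preserves $K_p$. It implies that $n-1$ divides the exponent of $D_K$.

\begin{lem}\label{local}
Let $n\geq3$.
\begin{enumerate}
\item Entry $99$ is $n$-good if and only if $n\equiv3,5,7\pmod 8$. It is $n$-reflective if and only if $n\in\{3,5\}$.
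\item Entry $100$ is $n$-good if and only if $n$ is odd. Entry $103$ is not $n$-good for even $n$.
\item Entry $101$ is $n$-good if and only if $3\nmid n$ and $27\nmid n-1$. It is $n$-reflective if and only if $n\in\{4,10\}$.
\item Entry $102$ is $n$-good for all $n$. It is $8$-reflective and not $22$-reflective.
\end{enumerate}
\end{lem}
\begin{proof}
An even $\Z_p$-lattice with a unimodular summand of rank at least $3$ contains $U$, so it primitively represents every element of $2\Z_p$. For goodness we only have to examine the other primes.

1. At $p=2$, the lattice is the maximal order of the quaternion division algebra over $\Q_2$, with $x^2=4\operatorname{Nrd}(x)$. The reduced norms of its primitive elements are all the numbers of valuation $0$ or $1$. All products are even, and a vector of square $-8$ has all its products divisible by $4$. Since the exponent is $4$, both claims follow.

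2. In both lattices all squares are divisible by $4$, and $\mathbf{A}_4\otimes\Z_2$ contains $U$.

3. At $p=3$, the lattice is $[1,3,3,9]$. The form $a^2+b^2$ represents every unit of $\Z_3$, and its primitive values are units. Hence the primitive values of $[1,3,3,9]$ are the units $\equiv1\pmod 3$ and all numbers of valuation $1$ or $2$. This gives the first claim. The summands $[3,3]$ and $[9]$ represent $-6$ and $-18$ respectively, and the exponent is $9$. This gives the second.

4. If $i$ is a fixed point of $M_{21}$, then $e_\Omega-4e_i$ and $2e_\Omega$ have Gram matrix $\left(\begin{smallmatrix}4&5\\5&12\end{smallmatrix}\right)$, so they span $U$ over $\Z_2$. For odd $p$, the orbit lengths $1,1,1,21$ give $K_p\simeq[2,2,2,42]$. So $K$ is always $n$-good. Over $\Z_7$ we have $[42]\simeq[-14]$, so $K$ is $8$-reflective. If it were $22$-reflective, then $[-42]$ would be an orthogonal summand of $K\otimes\Z_3$. This contradicts the uniqueness of the Jordan decomposition, because $-1$ is not a square in $\Z_3$.
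\end{proof}

\begin{thm}\label{orders}
Let $n\geq3$ and let $X$ be of $\KT n$--type. Every finite subgroup of $\Bir^s(X)$ has order at most the number $g(n)$ of Table \ref{tab:g}. For each $n$, this order is attained on some projective manifold.
\end{thm}
\begin{proof}
Let $G\leq\bO(L)$ be symplectic with $|G|>20160$, and put $G_0=\ker\chi$. Embed $G_0$ in $Co_0$ by Lemma \ref{leech}, and let $H$ be the pointwise stabilizer of $K=\Lambda^{G_0}$. Since $|H|\geq|G_0|>10080$, the lattice $K$ is an $n$-good entry of Table \ref{tab:HM}. In particular $L^{G_0}$ has rank $3$, so it equals $L^G$. A nonstable element of $G$ therefore acts on $M^{G_0}$ as the reflection in $v$. As $K_p\simeq(M^{G_0})_p$, we obtain
\[|G|\leq2|H|,\qquad\text{and}\qquad |G|\leq|H|\ \text{ unless $K$ is $n$-reflective.}\]
We now apply Lemma \ref{local}.
\begin{itemize}
\item Let $n\equiv3,5,7\pmod 8$. Entry $99$ gives the bound $491520$ for $n=3,5$, and $245760$ otherwise. The other entries give at most $61440$.
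\item Let $n\equiv1\pmod 8$. Entry $99$ does not occur. Entries $100$, $101$ and $102$ are not $n$-reflective, as their exponents are not divisible by $8$. Entry $103$ gives at most $24576$. So $|G|\leq30720$.
\item Let $n$ be even. Only entries $101$ and $102$ can occur, and the first only if $3\nmid n$ and $27\nmid n-1$. The first is $n$-reflective only for $n=4,10$. The second can be $n$-reflective only if $n-1$ divides $21$ and $n\neq22$, that is, for $n=4,8$.
\end{itemize}
In every case $|G|\leq g(n)$.

It remains to attain the bound. For $n=3$ we use the group $G_{\max}$ of Corollary \ref{new}. For $n\notin\{3,4,5,8,10\}$ we have $g(n)=|H|$ for an $n$-good entry, and Theorem \ref{stable} applies.

For $n=4,5,8,10$ we have $g(n)=2|H|$ for the $n$-reflective entries $101$, $99$, $102$, $101$ respectively. Theorem \ref{stable} realizes $H$ as a stable symplectic group such that the reflection in $v$ preserves $M^H$. Since $\bO(\Lambda_H)\to\bO(D_{\Lambda_H})$ is surjective, this reflection extends to an isometry $\sigma$ of $M$ \cite[Corollary 1.5.2]{Nik}. The group $H$ is the kernel of that map, so it is the full pointwise stabilizer of $M^H$. Hence $\sigma$ normalizes $H$ and $\sigma^2\in H$. Moreover $\sigma$ fixes $L^H$ and acts on $D_L$ by $-1$. Thus $H$ and $\sigma$ generate a subgroup of $\bO(L)$ of order $2|H|$ with coinvariant sublattice $L_H$. This subgroup is symplectic, and we conclude by Proposition \ref{torelli}.
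\end{proof}

\end{document}
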